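\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmd}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
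\newcommand{\fg}{\mathfrak g}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Fl}{Fl}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Toroidal Vesicles of Every Knot Type\\ in the Canham--Helfrich Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Lipid bilayers are observed to form toroidal vesicles, which are modeled as critical points of the Canham--Helfrich bending energy at fixed area and volume. We show that when the spontaneous curvature is positive there is no restriction on how such equilibria may be knotted. A single shape equation, with one choice of tension and pressure, has smooth embedded toroidal solutions of every knot type. The solutions are long tubes carrying finitely many spherical buds. Each bud turns the tube through a fixed angle and excites slowly decaying undulations, which lock the distances between neighboring buds.
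\end{abstract}

\section{Knots and buds in vesicle morphology}

A vesicle is a closed lipid bilayer, thin enough to be treated as an embedded surface $\Sigma=\partial\Omega\subset\R^3$. Canham \cite{Canham} proposed that its shape is governed by bending. Helfrich \cite{Helfrich} added a spontaneous curvature $c$ that accounts for the asymmetry of the two leaflets. With a tension $\sigma$ and a pressure $p$ as multipliers for area and volume, the energy is
\begin{equation}\label{e:F}
\cF(\Sigma):=\int_\Sigma\tfrac12(H-c)^2\,\rmd A+\sigma|\Sigma|+p|\Omega|.
\end{equation}
Here $\nu$ is the outward normal, $A=\rmd\nu$, and $H=\operatorname{tr}A$, so that the unit sphere has $H=2$. A normal velocity $\phi$ changes $H$ at the rate $-J\phi$, where $J:=\Delta+|A|^2$. It changes $\cF$ at the rate $\int\cE\phi$, and critical points solve the shape equation \cite{OYH}
\begin{equation}\label{e:shape}
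\cE:=-Jw+\tfrac12Hw^2+\sigma H+p=0,\qquad w:=H-c.
\end{equation}

Toroidal solutions were found by Ou-Yang \cite{OY}, and toroidal vesicles were observed by Mutz and Bensimon \cite{MB}. Their phase diagram was computed in \cite{JSL}, and polygonal and budded tori are reported in \cite{NSI}. For $c=0$ Pinkall \cite{Pinkall} constructed infinitely many embedded tori with $\sigma=p=0$. Building on \cite{KMR}, Scharrer \cite{Scharrer} obtained minimizing tori for every admissible area and volume when $|c|$ is small. To our knowledge every embedded toroidal solution of \eqref{e:shape} found so far is unknotted, and it has remained open which knots, if any, can occur.

The neighboring variational problems are rigid in this respect. Closed embedded surfaces of constant mean curvature in $\R^3$ are spheres, by Alexandrov's theorem. Embedded minimal tori in $S^3$ are unknotted \cite{Lawson}, and the only knots formed by closed elastic curves are torus knots \cite{LS}. The minimization results above work with Willmore energy $\frac14\int H^2$ below $8\pi$, where there are no knotted tori \cite{LR}. We prove that \eqref{e:shape} nevertheless admits all knot types.

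\paragraph{Force-free tubes of the Canham--Helfrich energy.}
When $\sigma=p=0$ the energy is a perfect square. We work near this case, with
\begin{equation}\label{e:par}
c=1-\eps,\qquad \sigma=-\eps-\tfrac12\eps^2,\qquad p=2\eps,\qquad 0<\eps\ll1 .
\end{equation}
A cylinder of radius $R$ then has energy $\pi(R-1)^2(R^{-1}+2\eps)$ per unit length. Thus the unit cylinder $\cC$ is an equilibrium whose length can be changed at no cost. The shape equation becomes
\begin{equation}\label{e:sys}
H=c+w,\qquad Jw=N(w):=\eps+\tfrac12(w-\eps)^2(1+\eps+w).
\end{equation}
In the axial and angular coordinates $(t,\theta)$ of $\cC$, the linearization of $\cE$ is
\begin{equation}\label{e:LC}
\cL_\cC=J_\cC^2+\kappa^2(1+\partial_\theta^2),\qquad J_\cC=\partial_t^2+\partial_\theta^2+1,\qquad\kappa:=\sqrt{2\eps}.
\end{equation}
Its decaying axisymmetric solutions are the undulations $\Re(U\rme^{-\mu t})$, $U\in\C$, where
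\[
\mu=\beta+\rmi\omega,\qquad\mu^2=-1+\rmi\kappa,\qquad\beta=\tfrac12\kappa+O(\kappa^3),\qquad\omega=1+O(\kappa^2).
\]

\paragraph{Knotted vesicles formed by budding.}
Our main result is the following.

\begin{Theorem}\label{t:main}
There is $\eps_0>0$ with the following property. Let $0<\eps<\eps_0$, and let $c,\sigma,p$ be given by \eqref{e:par}. For every tame knot type there is a smooth embedded torus in $\R^3$ that solves the shape equation \eqref{e:shape} and bounds a solid torus whose core has that knot type. For each knot type there are such tori of arbitrarily large area.
\end{Theorem}

The tori are assembled from copies of one solution, a tube joined to a sphere of radius near $2$ by a neck of radius near $8\eps$. We write $\fg$ for the space of Killing fields of $\R^3$.

\begin{Theorem}\label{t:bud}
For all small $\eps>0$, equation \eqref{e:sys} has a complete, smooth, embedded solution $\Sigma_*$ with the following properties.
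\begin{enumerate}
\item[(i)] There is a broken line, made of two rays with exterior angle $\vartheta_*=16\eps+O(\eps^{5/4})$, such that outside a compact set $\Sigma_*$ consists of normal graphs $u_\pm(t,\theta)$ over the unit cylinders about the rays. A compactly supported isotopy takes $\Sigma_*$ to the boundary of a regular neighborhood of the broken line.
\item[(ii)] With $t$ the distance from the vertex, $u_\pm=\Re(U\rme^{-\mu t})+O(\rme^{-3\beta t/2})$ together with all derivatives, where $U=4\eps/\mu+O(\eps^{5/4})\ne0$.
\item[(iii)] Let $\cL_*$ be the linearization of $\cE$ at $\Sigma_*$. Every solution of $\cL_*\phi=0$ of at most linear growth equals $K\cdot\nu$ for some $K\in\fg$.
\end{enumerate}
\end{Theorem}

By (i) and (iii) a bud is a rigid corner, so that a closed tube with many buds follows an equiangular polygon. By (ii) an edge of length $l$ transmits an axial force proportional to $\Im(\mu^2U^2\rme^{-\mu l})$. The zeros of this force lock all edges but one, which we make slightly longer than the rest. Equilibrium then requires the length of that edge to be critical, and this makes the polygon a Legendrian curve for a contact structure on $\R^3$. Every knot type has Legendrian representatives.

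Several ingredients come from earlier work. Promislow and Wu \cite{PW} met an operator of the form $(1+\partial_t^2)^2+O(\eps)$ when the perfect square in the functionalized Cahn--Hilliard energy is broken. They obtained the undulated response to a localized inhomogeneity from its explicit Green's function and a contraction argument, and we treat the axisymmetric mode by this technique. Damped oscillations of membrane tubes appear in \cite{DJP}, and narrow necks are analyzed by formal asymptotics in \cite{Fourcade,YDT}. The use of catenoidal necks, weighted spaces and flux balance is taken from the theory of constant mean curvature surfaces \cite{Kapouleas,MP,MPP}. The locking of pulses by oscillatory tails is classical \cite{Devaney,Lin}, as is the relation between singular linkages and linear line complexes \cite{Hunt}.

\begin{Remark}
Dilation by $R$ changes $(c,\sigma,p)$ to $(c/R,\sigma/R^2,p/R^3)$, so Theorem \ref{t:main} covers every positive spontaneous curvature. We make no claim for $c\le0$, which includes the Willmore equation. The tori are critical points, and we do not claim that they are stable.
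\end{Remark}

\section{Linear analysis of tubes and necks}

The function $\rme^{\lambda t+\rmi m\theta}$ is annihilated by $\cL_\cC$ when $(\lambda^2+1-m^2)^2=\kappa^2(m^2-1)$. These indicial roots are $\pm\mu,\pm\bar\mu$ for $m=0$, and $0$ with multiplicity four for $m=\pm1$. For $|m|\ge2$ they are real, with $|\lambda|>3/2$.

We use three standard facts about elliptic operators on surfaces with cylindrical ends, with coefficients that converge exponentially along the ends \cite{LM,MaP,Melrose}. They hold in Sobolev and in H\"older spaces with weight $\rme^{\delta|t|}$, provided $\delta$ is not the real part of an indicial root.
\begin{enumerate}
\item[(F1)] The operator is Fredholm.
\item[(F2)] As $\delta$ increases, the index increases by the number of independent exponential-polynomial solutions of the limit operators whose rates are crossed.
\item[(F3)] Suppose $v$ lies in the space with weight $\delta$, and the limit operator maps $v$ into the space with weight $\delta'<\delta$. Then $v$ is a sum of such solutions with rates in $(\delta',\delta)$ and a remainder with weight $\delta'$.
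\end{enumerate}

We also need estimates that are uniform in $\eps$. Fix $\alpha\in(0,1)$. We write $|v|_k$ for the $C^{k,\alpha}$ norm of $v$ on the unit ball about a given point, and $\langle v\rangle$ for the angular mean of $v$. On the ends of $\cC$ set
\begin{align*}
\|z\|_{X_e}&:=\sup_{|t|\ge5}\Big(\rme^{3\beta|t|/4}|\langle z\rangle|_2+\rme^{|t|}|z-\langle z\rangle|_2\Big),\\
\|f\|_{Y_e}&:=\sup_{|t|\ge5}\Big(\frac{|\langle f\rangle|_0}{\rme^{-|t|}+\kappa\rme^{-3\beta|t|/4}}+\rme^{|t|}|f-\langle f\rangle|_0\Big).
\end{align*}

\begin{Lemma}\label{l:end}
Let $z$ be complex valued, with $\|z\|_{X_e}<\infty$ and $J_\cC z-\rmi\kappa\langle z\rangle=f$ for $|t|\ge4$. Then, with $C$ independent of $\eps$,
\[
\|z\|_{X_e}\le C\Big(\|f\|_{Y_e}+\sup_{|t|=5}|z|_2\Big),\qquad\big|(\langle z\rangle'\pm\mu\langle z\rangle)(\pm5)\big|\le C\|f\|_{Y_e}.
\]
\end{Lemma}

\begin{proof}
Take $t\ge5$. The functions $y_\pm=\langle z\rangle'\pm\mu\langle z\rangle$ satisfy
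\[
y_+(t)=-\int_t^\infty\rme^{\mu(t-s)}\langle f\rangle\,\rmd s,\qquad y_-(t)=\rme^{-\mu(t-5)}y_-(5)+\int_5^t\rme^{-\mu(t-s)}\langle f\rangle\,\rmd s .
\]
Since $\kappa/\beta$ is bounded, this proves both estimates for the mean. On the modes $m=\pm1$ the operator is $\partial_t^2$, and we integrate twice from infinity. The $L^2(S^1)$ norm $n(t)$ of the remaining modes satisfies $n''\ge3n-C\rme^{-t}\|f\|_{Y_e}$, and we compare it with $\rme^{-t}$. Local elliptic estimates give the H\"older norms.
\end{proof}

A catenoid with waist radius $a$ has conformal coordinates $(s,\varphi)$ in which the distance from its axis is $r=a\cosh s$. On it
\[
r^2J=\cJ:=\partial_s^2+\partial_\varphi^2+2\sech^2s .
\]
On the neck $\cN:=\{r\le r_0\}$, with metric $\rmd s^2+\rmd\varphi^2$, set $|v|_{k,\delta}:=\sup_\cN r^{-\delta}|v|_k$. We call $v$ \emph{normalized} if the Fourier modes $0,\pm1$ of $v$ and of $\partial_sv$ vanish at $s=0$.

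\begin{Lemma}\label{l:neck}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\delta=-17/16$;
\item[(b)] $\delta=17/16$ and $v$ is normalized;
\item[(c)] $\delta=1/16$, and $v$ is normalized and $\pi$-periodic in $\varphi$.
\end{enumerate}
Then, with $C$ independent of $a$ and $r_0$,
\[
|v|_{2,\delta}\le C\Big(|\cJ v|_{0,\delta}+r_0^{-\delta}\sup_{r=r_0}|v|_2\Big).
\]
The estimate persists if the coefficients of $\cJ$ are changed by less than a fixed small constant in $C^{0,\alpha}$.
\end{Lemma}

\begin{proof}
The $L^2(S^1)$ norm $n(s)$ of the modes $|m|\ge2$ satisfies $n''\ge(4-2\sech^2s)n-Cr^\delta|\cJ v|_{0,\delta}$. The function $r^\delta$ is a barrier, since
\[
(-\partial_s^2+4-2\sech^2s)\,r^\delta=\big[(4-\delta^2)\tanh^2s+(2-\delta)\sech^2s\big]r^\delta .
\]
The homogeneous solutions are $\tanh s$ and $s\tanh s-1$ for $m=0$, and $\sech s$ and $\sinh s+s\sech s$ for $m=\pm1$. On each half of the neck the propagator from $s'$ to $s$ is therefore bounded by $C(1+|s-s'|)\rme^{|m||s-s'|}$. In case (a) we integrate inward from $r=r_0$, using $\delta<-|m|$. In cases (b) and (c) we integrate outward from $s=0$, using $\delta>|m|$. The modes $\pm1$ are absent in case (c). Local elliptic estimates complete the bound, and a small change of the coefficients is absorbed on the left.
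\end{proof}

Finally we compute the force transmitted along a tube. The first variation of $\cF$ under an ambient vector field $Y$ is the integral of a density on $\Sigma$ plus the integral of $p\operatorname{div}Y$ over $\Omega$. Both integrands are linear in $Y$ and vanish on open sets where $Y$ is a Killing field. Suppose $\Sigma$ contains the graph of $u$ over the band $|t-t_0|\le2$ of $\cC$, and let $\tilde\chi(t)$ rise from $0$ to $1$ within $|t-t_0|\le1$. For $K\in\fg$, the \emph{flux} $\Fl(K)$ is the contribution of this band to the first variation under $\tilde\chi K$.

\begin{Lemma}\label{l:flux}
If $u=0$, then $\Fl=0$. Suppose instead that $\eps$ and $U$ are fixed, $l\ge L\gg1$, $t_0=l/2$, and
\[
u=u_0+O(\rme^{-3\beta L/4})\ \text{ in }C^4,\qquad u_0:=\Re\big(U\rme^{-\mu t}+U\rme^{-\mu(l-t)}\big).
\]
Then $\Fl(\partial_\theta)=O(\rme^{-5\beta L/4})$ and $\Fl(\partial_t)=h(l)+O(\rme^{-5\beta L/4})$, where
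\begin{equation}\label{e:h}
h(l):=4\pi\kappa\,\Im\big(\mu^2U^2\rme^{-\mu l}\big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $u=0$. Then $\Fl(\partial_t)$ is the energy per unit length, which is zero, and $\tilde\chi\partial_\theta$ maps each cross-section to itself. A complement of these two fields in $\fg$ is odd under the half-turn about the axis, so $\Fl$ vanishes there too.

In general, extend $u$ from $|t-t_0|\le1$ to a function on $\cC$ supported in $|t-t_0|\le2$. Cutting off $\tilde\chi K$ beyond this support contributes nothing, by the first part. Hence
\[
\Fl(\partial_t)=-\iint\tilde\chi\,\cE\,u_t(1+u)\,\rmd t\,\rmd\theta=-\iint\tilde\chi\,u_t\,\cL_\cC u\,\rmd t\,\rmd\theta+O(\|u\|_{C^4}^3).
\]
The same formula with $u_\theta$ in place of $u_t$ gives $\Fl(\partial_\theta)$. Since $u_0=O(\rme^{-\beta L/2})$, replacing $u$ by $u_0$ costs $O(\rme^{-5\beta L/4})$. For axisymmetric $u$ we have $u'\cL_\cC u=I(u)'$, where
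\[
I(u)=u'u'''-\tfrac12(u'')^2+(u')^2+\tfrac12(1+\kappa^2)u^2 .
\]
The quantity $I(u_0)$ is constant, so the leading term of $\Fl(\partial_t)$ is $2\pi I(u_0)$. Only products of exponentials with opposite rates contribute to $I(u_0)$. Since $I(a_1\rme^{-\mu t}+a_2\rme^{\mu t})=-4\mu^2(\mu^2+1)a_1a_2=-4\rmi\kappa\mu^2a_1a_2$, we obtain \eqref{e:h}.
\end{proof}

\section{Existence and nondegeneracy of the budded tube}

In this section $a:=8\eps$, and constants do not depend on $\eps$. Place the cylinder as $\cC=\{(t,\sin\theta,\cos\theta-1)\}$, and let $\cS$ be the sphere of radius $2$ centered at $(0,0,2)$. Both have $H=1$, and they touch at the origin $o$. Let $r$ be the distance from the $x_3$-axis. A function is \emph{symmetric} if it is even in $x_1$ and in $x_2$. We will use the identity $J(K\cdot\nu)=K\cdot\nabla H$ for $K\in\fg$.

\paragraph{The approximate solution.}
Let $\chi(t)$ be an even cutoff on $\cC$, equal to $0$ for $|t|\le3$ and to $1$ for $|t|\ge4$. Put
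\[
\xi:=J_\cC(\chi|t|\cos\theta)=(\chi|t|)''\cos\theta,\qquad g(t):=\frac{\rme^{-\mu|t|}}{2\mu}.
\]
The function $\xi$ has compact support, and $g''+(1-\rmi\kappa)g=-\delta_0$. Define
\[
G_\cC:=\Re g-(1-\chi)|t|\cos\theta+\sum_{m\ge2}\frac{\rme^{-\sqrt{m^2-1}\,|t|}}{\sqrt{m^2-1}}\cos m\theta .
\]
This function satisfies the first of the equations
\begin{equation}\label{e:G}
J_\cC G_\cC=-2\pi\delta_o-\kappa\Im g+\xi,\qquad J_\cS G_\cS=-2\pi\delta_o-\tfrac18(1+3\nu_3).
\end{equation}
We fix a rotationally symmetric solution $G_\cS$ of the second. It exists because $\nu_3(o)=-1$ on $\cS$ and $\int_\cS\nu_3^2=16\pi/3$, so that the right-hand side is orthogonal to $\ker J_\cS=\operatorname{span}\{\nu_1,\nu_2,\nu_3\}$. Since $\Im g\in C^{2,1}$, both functions are $C^{4,\alpha}$ away from $o$. Near $o$ they equal $-\log r+\text{const}+O(r)$, and the error keeps its size under the scaled derivatives $r\nabla$.

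Take the normal graphs of $aG_\cC$ over $\cC$ and of $aG_\cS$ over $\cS$. For $a^{3/4}\le r\le2a^{3/4}$ near $o$, their heights are $-a\log r$ and $a\log r$ respectively, up to constants and errors $O(a^{3/2})$. The same is true of the two sheets of the catenoid $r=a\cosh s$, $x_3=as$. Translate the catenoid and the graph over $\cS$ vertically so that the constants agree, and interpolate the heights on these two annuli. This gives a symmetric surface $\Sigma_0$. It is embedded, because the two sheets lie on opposite sides of the plane of the waist, at distance at least $a$ from it once $r\ge2a$. We call the part above the waist the bud $\cB$.

The neck $\cN$ is the component of $\Sigma_0\cap\{r\le r_0\}$ that contains the waist, with coordinates $(s,\varphi)$ defined by $r=a\cosh s$. On it the coefficients of $r^2J-\cJ$ are $O(r^2+a^{1/2})$. We fix $r_0$ so small that Lemma \ref{l:neck} applies. Let $\rho$ be a weight equal to $r$ on $\cN$, comparable to $1$ elsewhere, and equal to $1$ on the tube for $|t|\ge1$. The local norms $|\cdot|_k$ now refer to $\rho^{-2}$ times the metric of $\Sigma_0$. The \emph{core} is $\Sigma_0\setminus\{|t|>6\}$. Let $X$ and $Y$ be the spaces of symmetric complex functions with norms
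\[
\|z\|_X:=\sup_{\rm core}|z|_2+\|z\|_{X_e},\qquad\|f\|_Y:=\sup_{\rm core}|\rho^2f|_0+\|f\|_{Y_e}.
\]

We approximate $w$ on the two pieces by
\[
w_\cC:=\eps+\kappa a\Im g,\qquad w_\cS:=2\eps+(2\eps+\eps_1)\nu_3,\qquad\eps_1:=w_\cC(o)=\eps+O(\eps^{3/2}).
\]
Then $J_\cC w_\cC=\eps+O(\eps^2)$ and $J_\cS w_\cS=\eps$. Both functions agree with $\eps_1\nu_3$ up to $O(\eps r^2)$ at $o$. Let $\chi_0(r)$ be a cutoff supported in $\cN$ and equal to $1$ for $r\le r_0/2$. Form the functions $w_\cC-\eps_1\chi_0\nu_3$ and $w_\cS-\eps_1\chi_0\nu_3$ with the normals of $\cC$ and $\cS$, transfer them to the graphs, and cut them off across $a^{3/4}\le r\le2a^{3/4}$. The resulting function $\zeta_0$ on $\Sigma_0$ satisfies
\begin{equation}\label{e:zeta}
|\zeta_0|_2\le C\eps\rho^2 .
\end{equation}

\paragraph{The nonlinear problem.}
The unknowns are $z=\phi+\rmi v\in X$ and $b=b_1+\rmi b_2\in\C$. Displace $\Sigma_0$ by $\phi$ along a fixed unit field. This field is the normal of $\Sigma_0$, except on the tube for $|t|\ge1$, where it changes to the normal of $\cC$ by $|t|=2$. Next rotate each point of the tube about the line $\{x_1=0,\ x_3=-1\}$ through the angle $(b_1-a)\chi(t)$, with positive angles raising both ends. To first order this adds the normal displacement $(b_1-a)\chi|t|\cos\theta$, and it moves each end $|t|\ge4$ rigidly. On the resulting surface set
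\[
w:=\zeta+\eps_1\chi_0\nu_3,\qquad\zeta:=\zeta_0+\kappa v,
\]
and define $\cM(z,b):=\cM_1+\rmi\cM_2$ by
\begin{equation}\label{e:M}
\begin{aligned}
\cM_1&:=c+w-H,\\
\cM_2&:=\kappa^{-1}\Big(J\zeta+\eps_1\chi_0\,e_3\cdot\nabla w+\eps_1[\Delta,\chi_0]\nu_3-N(w)\Big)+b_2\xi .
\end{aligned}
\end{equation}
All geometric quantities here belong to the displaced surface, and $\cM$ is of second order in $z$. If $\cM_1=0$, then elliptic regularity and $J\nu_3=e_3\cdot\nabla H$ show that the bracket in $\cM_2$ is $Jw-N(w)$. Thus
\begin{equation}\label{e:M0}
\cM=0\quad\Longrightarrow\quad\cE=\kappa b_2\xi .
\end{equation}
On the ends put $u=aG_\cC+\phi$ and $Z=u+\rmi(a\Im g+v)$, so that $w=\eps+\kappa\Im Z$. Since $|A|^2=1-2(u+u_{\theta\theta})$ up to quadratic terms,
\begin{equation}\label{e:Mend}
\cM=J_\cC Z-\rmi\kappa Z-\rmi\kappa u_{\theta\theta}+Q(Z,\nabla Z,\nabla^2Z),\qquad|t|\ge4 .
\end{equation}
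Here $Q$ is smooth and vanishes to second order, uniformly in $\eps$.

Let $J_0$ be the operator $J$ of $\Sigma_0$, interpolated on $1\le|t|\le2$ so that it equals $J_\cC$ on the tube for $|t|\ge2$. Our model for the derivative of $\cM$ is
\[
\bA(z,b):=J_0z-\rmi\kappa\chi\langle z\rangle+b\xi .
\]

\begin{Lemma}\label{l:res}
We have $\|\cM(0,0)\|_Y\le Ca^{3/2}$. If $\|z\|_X+|b|\le a^{5/4}$, then $D\cM(z,b)-\bA$ has norm at most $Ca^{1/4}$ from $X\times\C$ to $Y$.
\end{Lemma}

\begin{proof}
On the ends we use \eqref{e:Mend}. We have $\|Z\|_{X_e}\le Ca$, and $J_\cC Z=\rmi\kappa\langle Z\rangle$ when $z=0$. The other linear terms carry a factor $\kappa$ and involve only $Z-\langle Z\rangle$. Multiplication maps $X_e\times X_e$ to $Y_e$ with norm $O(\kappa^{-1})$, also after differentiating the factors twice. Hence the residual is $O(\kappa a+a^2/\kappa)$ and the error in the derivative is $O(\kappa+a/\kappa)$.

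Next consider the residual on the core. On the part $r\le2a^{3/4}$ of the neck $H$ is bounded, so $\rho^2\cM_1=O(a^{3/2})$. A small normal graph $u$ over $\cC$ or $\cS$ has
\[
H=1-Ju+O\big(u^2+|\nabla u|^2+(|u|+|\nabla u|^2)|\nabla^2u|\big).
\]
For $u=aG$, the last term times $\rho^2$ is $O(a^2|\log a|^2+a^3\rho^{-2})=O(a^{3/2})$. By \eqref{e:G} the linear part of $H$ on the tube, with the rotation included, is $1+\kappa a\Im g=c+w_\cC$. On the sphere it is $1+\eps+3\eps\nu_3=c+w_\cS+O(\eps^{3/2})$; this is where $a=8\eps$ is used. The function $w$ differs from $w_\cC$ and $w_\cS$ by $O(\eps a/\rho)$. So $\rho^2\cM_1=O(a^{3/2})$ throughout.

We claim that $\rho^2$ times the bracket in \eqref{e:M} is $O(\eps^2)$. This holds for the term $\eps_1\chi_0e_3\cdot\nabla w$, since $\nabla w=O(\eps/\rho)$. Where $r\le2a^{3/4}$ the other terms are $O(\eps)$, by \eqref{e:zeta}. Elsewhere, if evaluated on $\cC$ or $\cS$ themselves, they sum to $J_\cC w_\cC-N$ or $J_\cS w_\cS-N$, which is $O(\eps^2)$. Passing to the graphs changes the coefficients of $\rho^2J$ by $O(a(1+|\log\rho|)/\rho)$, which costs $O(\eps a)$ by \eqref{e:zeta}. The commutator also changes by $O(\eps a)$. This proves the claim, and $\eps^2/\kappa=O(a^{3/2})$. All these bounds hold in the scaled H\"older norms.

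For the derivative on the core, take a variation $(\dot z,\dot b)$ of norm one. The surface has bounded geometry at scale $\rho$. Hence $\nu$ and the coefficients of $\rho^2J$ vary at the rate $O(1/\rho)$, and they differ from those of $\Sigma_0$ by $O(a^{5/4}/\rho+a)=O(a^{1/4})$. This gives
\[
\rho^2D\cM_1=\rho^2(J_0\dot\phi+\dot b_1\xi)+O(a^{1/4}).
\]
In $\rho^2D\cM_2$ the variation of $\zeta$ gives $\rho^2J_0\dot v+O(a^{1/4})$. The variation of $J$ gives $O(|\zeta|_2/(\kappa\rho))=O(\kappa+a^{1/4})$. The other three terms in the bracket give $O(\kappa)$.
\end{proof}

\begin{Lemma}\label{l:A}
For small $\eps$ the operator $\bA:X\times\C\to Y$ is invertible, and $\|\bA^{-1}\|\le a^{-1/8}$.
\end{Lemma}

\begin{proof}
On the ends $\bA$ acts on the mean by $\partial_t^2-\mu^2$. Deform $\mu$ linearly to $2$. This preserves the Fredholm property, and afterwards we may use the weight $\rme^{-|t|}$ for all modes. The deformed operator on $X$ is a small perturbation of a formally self-adjoint one, so its indices for the weights $\rme^{\pm|t|}$ are opposite. By (F2) they differ by two, the symmetric solutions on the ends being $\cos\theta$ and $|t|\cos\theta$. The index on $X$ is therefore $-1$, and $\bA$ has index zero.

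It remains to rule out a sequence $\eps\to0$ with $\|z\|_X+|b|=1$ and $\|f\|_Y\le a^{1/8}$, where $f=\bA(z,b)$. On the neck write
\[
z=z'+\alpha_0\tanh s+\alpha_1(s\tanh s-1),
\]
with $z'$ normalized. Then $\alpha_0$ is bounded. At the waist $\nu_3=0$ and $\partial_s\nu_3=-1$, so Green's formula on the bud gives
\[
2\pi|\alpha_1|=\Big|\int_\cB\big(\nu_3f-z\,e_3\cdot\nabla H\big)\Big|\le C\big(a^{1/8}|\log a|+a^{3/4}\big).
\]
Here we used that $H=0$ on the catenoid, while $\rho|\nabla H|\le C(a+a^{3/2}\rho^{-2})$ on the rest of $\cB$. Thus $\alpha_1\log a\to0$. Moreover
\begin{equation}\label{e:zp}
|\rho^2J_0z'|_{0,1/16}\le C\big(a^{1/16}+|\alpha_0|+|\alpha_1\log a|\big),
\end{equation}
so $|z'|\le Cr^{1/16}$ by Lemma \ref{l:neck}(c).

Pass to a subsequence along which $\alpha_0$ and $b$ converge, and $z$ converges locally away from $o$ to limits $z_\cC$ and $z_\cS$. We keep the names $\alpha_0,b$ for the limits. The singularities at $o$ are removable, and
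\[
J_\cC z_\cC+b\xi=0,\qquad J_\cS z_\cS=0,\qquad z_\cS(o)=\alpha_0=-z_\cC(o).
\]
By Lemma \ref{l:end} the mean $y$ of $z_\cC$ satisfies $y''+y=0$ and $(y'\pm\rmi y)(\pm5)=0$, so $y=0$. If $y_1$ is the coefficient of $\cos\theta$, then $y_1+b\chi|t|$ is affine and even, while $y_1$ decays. Hence $b=0$ and $y_1=0$. The modes $|m|\ge2$ are bounded and therefore vanish. So $z_\cC=0$ and $\alpha_0=0$. The symmetric function $z_\cS$ is a multiple of $\nu_3$ that vanishes at $o$, so it is zero too.

Now \eqref{e:zp}, Lemmas \ref{l:end} and \ref{l:neck}, and interior estimates give $\|z\|_X\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bud}, parts (i) and (ii)]
By Lemmas \ref{l:res} and \ref{l:A}, the map $\mathrm{Id}-\bA^{-1}\cM$ is a contraction of the ball of radius $a^{5/4}$ in $X\times\C$. At its fixed point $\cM=0$ and $D\cM$ is invertible. Call the corresponding surface $\Sigma_*$. It is embedded because $a^{5/4}\ll a$, and it is isotopic to $\Sigma_0$. The bud is a ball attached along a disc and can be retracted into the tube. The axes of the ends meet at $(0,0,-1)$, with exterior angle $2(a-b_1)$.

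To show that $b_2=0$, vary $\Sigma_*$ by the field $e_3$, cut off far out on both ends. By \eqref{e:M0} the first variation is $\kappa b_2\int\xi\nu_3=\kappa b_2(2\pi+O(a))$. It also equals a sum of two fluxes, which tend to zero as the cutoffs recede, by the first part of Lemma \ref{l:flux}. Hence $b_2=0$. So $\Sigma_*$ solves the shape equation and is smooth.

The mean of \eqref{e:Mend} reads $\langle Z\rangle''-\mu^2\langle Z\rangle=O(a^2\rme^{-3\beta t/2})$ for $t\ge5$. Integrating from infinity gives
\[
\langle Z\rangle=U\rme^{-\mu t}+O\big(a^2\beta^{-1}\rme^{-3\beta t/2}\big).
\]
Evaluating at $t=5$ we find $U=a/(2\mu)+O(a^{5/4})$. The other modes are $O(\rme^{-t})$, and elliptic estimates give the higher derivatives. The second end is the mirror image of the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bud}, part (iii)]
Let $\cL_*\phi=0$, with $\phi$ of at most linear growth.

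\emph{Step 1: the ends.} The functions $K\cdot\nu$ lie in the kernel of $\cL_*$. By (F3) there are $K_\pm\in\fg$, odd under the half-turn about the axis of the respective end, such that
\[
\tilde\phi:=\phi-K_\pm\cdot\nu=O(\rme^{-3\beta|t|/4})
\]
on that end. The coefficients of $\cL_*$ are independent of $\theta$ up to $O(\rme^{-|t|})$. So $\phi':=\tilde\phi-\langle\tilde\phi\rangle$ satisfies $\cL_\cC\phi'=O(\rme^{-\beta|t|}|\phi'|_4+\rme^{-|t|})$. No indicial root with $m\ne0$ lies in $[-1,0)$, and finitely many applications of (F3) give $\phi'=O(\rme^{-|t|})$. In this step the constants may depend on $\eps$.

\emph{Step 2: symmetric solutions.} If $\phi$ is symmetric, then $K_\pm$ consist of a transverse translation and a rotation about the vertex, both in the plane $x_2=0$. Subtracting a multiple of $\nu_3$ removes the translation. Then $\phi$ is the normal velocity of a variation $(\dot\phi,\dot b_1)\in X\times\R$. Choose $\dot v\in X$ so that $D\cM_1=0$, and put $\dot b_2=0$. Since $\cL_*\phi=0$, this variation lies in the kernel of $D\cM$. Hence $\phi=0$.

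\emph{Step 3: normalization.} We may now assume that the symmetric part of $\phi$ vanishes, so that $\phi$ has mean zero on the circles of the neck. On the catenoid, the horizontal translations and the horizontal rotations about its center have normal components proportional to $\sech s$ and $\sinh s+s\sech s$ in the modes $\pm1$. On $\cC$, the rotation about the $x_3$-axis has normal component $t\sin\theta$. Subtracting a combination of these five fields, we may assume for small $\eps$ that $\phi$ is normalized and that
\begin{equation}\label{e:rot}
\int_0^{2\pi}\big(\phi(1,\theta)-\phi(-1,\theta)\big)\sin\theta\,\rmd\theta=0 .
\end{equation}
Put $v=-\kappa^{-1}J\phi$ and $z=\phi+\rmi v$, and form $\tilde z$ from $\tilde\phi$ in the same way. Suppose that $\phi\ne0$ along a sequence $\eps\to0$, and scale so that
\begin{equation}\label{e:one}
|\phi|_{2,17/16}+|v|_{2,-17/16}+\sup_{{\rm core}\setminus\cN}|z|_2+\|\tilde z\|_{X_e}+|K_+|+|K_-|=1 .
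\end{equation}

\emph{Step 4: the equations.} The linearization of \eqref{e:sys} is
\[
J\phi=-\kappa v,\qquad Jv=N'(w)v-\kappa^{-1}\dot Jw .
\]
Here $\dot Jw$ is a sum of contractions of $\phi A\nabla^2w$, $A\nabla\phi\nabla w$, $\phi\nabla H\nabla w$, $wA\nabla^2\phi$ and $w\phi A^3$. On $\Sigma_*$ we have $|\rho A|_0\le C$, and Schauder estimates for $H=c+w$ give $|w|_2\le C\eps$. Therefore
\begin{equation}\label{e:small}
|\rho^2J\phi|_{0,17/16}\le C\kappa a^{-1/8},\qquad|\rho^2Jv|_{0,-17/16}\le C\kappa,
\end{equation}
and $Jz\to0$ on the rest of the core. As in Lemma \ref{l:res}, $\|J_\cC\tilde z-\rmi\kappa\langle\tilde z\rangle\|_{Y_e}\le C(\kappa+a/\kappa)\to0$. Also $z-\tilde z=K_\pm\cdot\nu+O(\kappa)$ locally on the ends. Finally, Green's formula and $J\nu=\nabla H=O(\eps/\rho)$ give
\begin{equation}\label{e:mom}
\Big|\int_\cB v\,\nu\Big|=\kappa^{-1}\Big|\int_\cB\nu\,J\phi\Big|\le C\kappa^{-1}\big(\eps+a^{17/16}\big)\to0 .
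\end{equation}

\emph{Step 5: the limits.} Pass to local limits on $\cC\setminus\{o\}$ and $\cS\setminus\{o\}$, where $J\phi=Jv=0$. Since $\phi=O(r^{17/16})$, it is smooth across $o$, and it vanishes there together with its gradient. Since $v=O(r^{-17/16})$, it is integrable, and the distribution $Jv$ is a combination of $\delta_o$ and its first derivatives.

On $\cS$ this combination annihilates $\nu_1,\nu_2,\nu_3$, so it is zero. Thus $\phi$ and $v$ lie in $\ker J_\cS$. The first vanishes by its behavior at $o$, and the second by \eqref{e:mom}.

On $\cC$ the modes $\pm1$ of $v$ are affine on each half-line and decay, so they vanish. The combination therefore annihilates $\cos\theta$, $\sin\theta$ and $t\cos\theta$, and is again zero. As in Lemma \ref{l:A}, the mean of $z$ and its modes $|m|\ge2$ vanish. We are left with $v=0$ and
\[
\phi=(c_1+c_2t)\cos\theta+(c_3+c_4t)\sin\theta .
\]
The behavior at $o$ and \eqref{e:rot} force $\phi=0$, and hence $K_\pm\to0$.

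Lemma \ref{l:end}, Lemma \ref{l:neck}(a),(b) with \eqref{e:small}, and interior estimates now show that every term in \eqref{e:one} tends to zero. This contradiction completes the proof.
\end{proof}

\section{Critical polygons of every knot type}

Consider a closed polygon $P$ with vertices $\bp_j$, $j\in\Z/n$, and edges $\bp_{j+1}-\bp_j=\ell_j\bt_j$, where $|\bt_j|=1$. Assume that its exterior angles lie in $(0,\pi)$. The translation along edge $j$ and the rotation about it are the Killing fields
\[
T_j:=\bt_j,\qquad R_j(x):=\bt_j\times(x-\bp_j).
\]
In an infinitesimal deformation that preserves the angles, the corner at $\bp_j$ moves with some velocity $K_j\in\fg$, and
\begin{equation}\label{e:tan}
K_{j+1}-K_j=\dot\ell_jT_j+\dot\psi_jR_j,
\end{equation}
where the $\psi_j$ are the dihedral angles. The linearized closing condition is $\sum(\dot\ell_jT_j+\dot\psi_jR_j)=0$.

We call $P$ \emph{regular} if $T_0,R_0,\dots,R_{n-1}$ span $\fg$. In that case the nearby polygons with the same angles and the same corner at $\bp_0$ form a manifold $\cP$, on which $\ell':=(\ell_1,\dots,\ell_{n-1})$ is a submersion.

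\begin{Proposition}\label{p:poly}
There is $\vartheta_0>0$ such that, for every $\vartheta\in(0,\vartheta_0)$, every tame knot type contains an embedded regular polygon $P^0$ with all exterior angles equal to $\vartheta$ and with the following properties.
\begin{enumerate}
\item[(i)] $1<\ell_j<1.1<\ell_0<1.2$ for all $j\ne0$.
\item[(ii)] Near $P^0$ there are coordinates $(\ell',y)$ on $\cP$, with $y(P^0)=0$, in which $\ell_0=\Lambda(\ell')+\sum_i\pm y_i^2$ for a smooth function $\Lambda$.
\item[(iii)] For some $j$ we have $-1<\partial\Lambda/\partial\ell_j<0$ at $P^0$.
\end{enumerate}
\end{Proposition}

Every $W\in\fg^*$ is described by a vector $F$ and a field $M(x)=M(0)+F\times x$, in such a way that
\[
W(T_j)=F\cdot\bt_j,\qquad W(R_j)=M(\bp_j)\cdot\bt_j=M(\bp_{j+1})\cdot\bt_j .
\]
By the multiplier rule, a regular polygon is critical for $\ell_0$ at fixed $\ell'$ exactly when some $W\ne0$ annihilates all the $R_j$. This says that the polygon is everywhere orthogonal to $M$. In that case
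\begin{equation}\label{e:mult}
\sum_j(F\cdot\bt_j)\,\rmd\ell_j=0\quad\text{on }T_P\cP .
\end{equation}

We generate curves orthogonal to $M$ from planar ones. Let $M=e_3+F\times x$ with $F_3\ne0$. Then $F\cdot M=F_3$, so $M$ has no zeros, and we put $\hat M=M/|M|$. The \emph{development} of a Lipschitz path $\gamma$ in $\R^2$ is the curve $x$ determined by
\begin{equation}\label{e:dev}
x'=\gamma_1'E_1+\gamma_2'E_2,\qquad E_i'=-\big(E_i\cdot\hat M(x)'\big)\hat M(x),\qquad x(0)=0,\quad E_i(0)=e_i .
\end{equation}
The frame $(E_1,E_2,\hat M)$ stays orthonormal. A line orthogonal to $M$ at one point is orthogonal to it everywhere. Hence polygonal paths develop to polygonal paths with the same lengths and angles.

Suppose $\gamma$ begins with a segment in the direction $e_1$, and lengthen that segment by $\ell$. Given an angle $\Psi$, define the closing map
\[
\cG(F,\ell;\gamma,\Psi):=\big(x,\ e_2\cdot(\cos\Psi\,E_1+\sin\Psi\,E_2)\big)\Big|_{\rm endpoint}\in\R^4 .
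\]
We only use $\cG$ where the final value of $\cos\Psi\,E_1+\sin\Psi\,E_2$ is near $e_1$. There $\cG=0$ means that the development closes and that the planar direction $\Psi$ is carried to the initial direction $e_1$.

System \eqref{e:dev} and its variational equations are linear in $\gamma'$. Their solutions therefore depend continuously on $\gamma$ under uniform convergence with bounded Lipschitz constants \cite[Theorem 1]{Sontag}. Consequently a nondegenerate zero $(F,\ell)$ of $\cG$ persists under such perturbations of $\gamma$, and under small changes of $\Psi$.

\begin{Lemma}\label{l:pent}
There are a planar path $\gamma_0$ with five sides, an angle $\Psi_0$, and a nondegenerate zero $(F,0)$ of $\cG(\cdot,\cdot;\gamma_0,\Psi_0)$ with $F_1F_3\ne0$. The development is an embedded unknotted pentagon for which $R_0,\dots,R_4$ are linearly independent.
\end{Lemma}

\begin{proof}
The pentagon with vertices
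\[
(1,0,0),\quad(0,1,1),\quad(0,0,1),\quad(-1,-1,1),\quad(3,2,2)
\]
is orthogonal to $M=(x_2,-x_1,1)$. Here $F=-e_3$, so $F\cdot M\ne0$ and $F\cdot\bt_0\ne0$. The corner at $\bp_j$ spans a plane with normal $M(\bp_j)$, and no two of these normals are parallel. Hence no four vertices are coplanar, and the pentagon is embedded. Every embedded pentagon is unknotted.

In homogeneous coordinates $R_j$ corresponds to a multiple of $\bp_j\wedge\bp_{j+1}\in\Lambda^2\R^4$. Taking the wedge product of a linear relation with $\bp_{j-1}\wedge\bp_{j+2}$ isolates its $j$th coefficient, so the $R_j$ are independent. They span $\ker W$, and together with $T_0$ they form a basis of $\fg$.

After a rigid motion and a rescaling of $W$ we have $\bp_0=0$, $\bt_0=e_1$ and $M(0)=e_3$. The pentagon is then the development of a planar path $\gamma_0$, and $\cG=0$ when $\Psi_0$ is the sum of its signed exterior angles.

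Let $(\dot F,\dot\ell)$ lie in the kernel of $D\cG$. It induces an infinitesimal deformation of the closed pentagon that fixes the angles, the lengths $\ell_1,\dots,\ell_4$, and the corner at $\bp_0$. Thus $\dot\ell\,T_0+\sum\dot\psi_jR_j=0$, so $\dot\ell=0$ and the pentagon does not move. Then $\dot W$ annihilates all the $R_j$ and is a multiple of $W$. Since $\dot M(0)=0$, we get $\dot F=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:poly}]
We perturb the pentagon three times.

\emph{Step 1: the closing angle.} Choose $\Psi\in\vartheta\Z$ with $|\Psi-\Psi_0|\le\vartheta$, and solve $\cG=0$. Take $\vartheta_0$ so small that the new pentagon keeps the properties in Lemma \ref{l:pent}, has exterior angles below $\pi-5\vartheta$, and satisfies $|F|\vartheta<|F_1|$. This choice does not involve the knot.

\emph{Step 2: the knot.} Every knot diagram can be converted into the front of a Legendrian knot for $\rmd x_3=x_2\,\rmd x_1$ \cite{Etnyre}. Apply this to a long diagram, and replace $x_3$ by $x_1x_2-2x_3$. We obtain a smooth immersed planar curve $k(s)$, equal to $(s,0)$ outside a compact interval, whose lift
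\begin{equation}\label{e:lift}
\Big(k_1,\ k_2,\ \int_{-\infty}^s(k_1k_2'-k_2k_1')\Big)
\end{equation}
is a long knot of the given type that agrees with the $x_1$-axis outside a compact set.

Insert a copy of $k$, scaled by a small factor $\tau$, in the middle of the second side of the planar path, and solve $\cG=0$ again. Use Euclidean coordinates given by the frame $(E_1,E_2,\hat M)$ just before the inserted piece. In them $M$ is proportional to $e_3+F'\times x$, with $F'$ bounded and $F_3'$ bounded away from zero. Within distance $O(\tau)$ the frame changes by $O(\tau)$, so $x_3=O(\tau^2)$ there, and $M\cdot x'=0$ gives
\[
x_3'=-F_3'(x_1x_2'-x_2x_1')+O(\tau^2)|x'| .
\]
Thus $(x_1/\tau,x_2/\tau,x_3/\tau^2)$ converges in $C^1_{\rm loc}$ to an invertible affine image of \eqref{e:lift}. Outside the inserted piece the curve is polygonal and converges to the pentagon. For small $\tau$ the closed development $\Gamma$ is therefore embedded, and has the given knot type or its mirror image. The proposition is invariant under reflection, so we may assume the former. Fix such a $\tau$, and call the planar path $\gamma$.

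\emph{Step 3: equal angles.} Approximate $\gamma$ by polygonal paths with directions in $(\Z+\frac12)\vartheta$, each within $\vartheta$ of the tangent of $\gamma$ at a nearby point. Replace each segment of direction $(i+\frac12)\vartheta$ by a zigzag whose edges have length $1.05\,d$ and alternate between the directions $i\vartheta$ and $(i+1)\vartheta$. At the junctions, including the corners of $\gamma$ and the closing corner, insert boundedly many such edges, so that consecutive directions always differ by exactly $\pm\vartheta$. Begin with an edge of direction $0$ and length $1.15\,d$, and end with an edge of direction $\Psi\pm\vartheta$.

Taking $d\to0$ and refining the first approximation slowly, we obtain paths $\gamma_d\to\gamma$ with bounded Lipschitz constants. Multiply the lengths of the edges that approximate the first side of $\gamma$, other than the initial edge, by a factor $\lambda$. If that side has length $l$, the closing maps converge in $C^1$, as functions of $(F,\ell,\lambda)$, to
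\[
\cG\big(F,\ell+(\lambda-1)l;\gamma,\Psi\big).
\]
We can therefore close the development with $\ell=0$ and $\lambda\to1$, and the derivative of the closing map in $(F,\ell)$ is then invertible. This gives closed polygons $P_d$ with all exterior angles equal to $\vartheta$.

The $P_d$ converge uniformly to $\Gamma$, and so do their frames. Their directions lie within $2\vartheta+o(1)$ of the tangent of $\Gamma$, or, at a corner, of the arc between its one-sided tangents. So each parameter value has a neighborhood, independent of $d$, on which $\Gamma$ and $P_d$ are uniformly Lipschitz graphs over a common oriented line. For small $d$ the linear homotopy from $\Gamma$ to $P_d$ thus consists of embedded curves with the same property, and it preserves the knot type.

\emph{Step 4: regularity and nondegeneracy.} For $P_d$ all the $R_j$ lie in $\ker W$. The fields $R_{j-1}$ and $R_j$ span the rotations about all lines through $\bp_j$ orthogonal to $M$. These include lines close to each of the five sides of the pentagon, so the $R_j$ span $\ker W$. Since $W(T_0)=F_1\ne0$, the polygon is regular. It is critical for $\ell_0$ at fixed $\ell'$.

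A null vector of the Hessian is an infinitesimal deformation in $\cP$ with $\dot\ell'=0$ that preserves the relations $W(R_j)=0$ for some $\dot W$. Since the corner at $\bp_0$ is fixed, $\dot M(0)$ is parallel to $e_3$. Subtracting a multiple of $W$, we may assume $\dot M(0)=0$. At each vertex, $\bt_j$ is obtained by rotating $\bt_{j-1}$ through $\pm\vartheta$ about $M(\bp_j)$, and this remains true to first order. The deformation is therefore that of the development under $(\dot F,\dot\ell_0)$. It keeps the polygon closed, so $(\dot F,\dot\ell_0)\in\ker D\cG=\{0\}$. Hence the critical point is nondegenerate, and the Morse lemma with parameters gives (ii).

By \eqref{e:mult}, $-\partial\Lambda/\partial\ell_j=F\cdot\bt_j/F_1$. The right-hand side equals $1$ for $j=0$, and changes by at most $|F|\vartheta/|F_1|<1$ from one edge to the next. It takes a negative value, because $\sum\ell_j\bt_j=0$. Its first value below $1$ is therefore positive, which proves (iii). Finally, $P^0:=d^{-1}P_d$ satisfies (i).
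\end{proof}

\section{Existence of knotted vesicles}

Fix $\eps$ so small that Theorem \ref{t:bud} holds and $\vartheta_*<\vartheta_0$. Fix a knot type, and take $P^0$ from Proposition \ref{p:poly} with $\vartheta=\vartheta_*$. Let $P$ range over a small compact neighborhood of $P^0$ in $\cP$. We work with the dilated polygon $LP$ for $L\gg1$. Its edges have lengths $L_j=L\ell_j\in(L,1.2L)$. Constants may now depend on $\eps$ and $P^0$. We write $\lesssim$ for an inequality up to a constant times a fixed power of $L$. A quantity is \emph{negligible} if it is $O(\rme^{-c'L})$ for some $c'>0$.

At each vertex place a copy of $\Sigma_*$ with its rays along the adjacent edges. Over the unit cylinder about edge $j$, take the graph of the sum of the two tails, and cut off each tail at a large fixed distance from the opposite vertex. This defines a torus $\Sigma_P$ of uniformly bounded geometry. Nonadjacent edges are separated by distances of order $L$. So by Theorem \ref{t:bud}(i), $\Sigma_P$ is embedded and bounds a solid torus of the knot type of $P^0$. Each tail solves the shape equation, and their product is $O(\rme^{-\beta L})$. Hence
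\begin{equation}\label{e:err}
\cE(\Sigma_P)=O(\rme^{-\beta L})\quad\text{with all derivatives.}
\end{equation}
Let $\cL_P$ be the linearization of $\cE$ at $\Sigma_P$. It is formally self-adjoint.

Let $\cT$ be the space of all $K=(K_j)\in\fg^n$ that satisfy \eqref{e:tan} for $LP$, with coefficients $\dot L_j$ and $\dot\psi_j$. It is the direct sum of the rigid motions and the tangent space of $L\cP$. We measure each $K_j$ in the frame of the $j$th copy of $\Sigma_*$. To $K\in\cT$ we associate the ambient field $Y_K$ that equals $K_j$ near vertex $j$ and
\[
Y_K=K_j+\tilde\chi_j\,(\dot L_jT_j+\dot\psi_jR_j)
\]
along edge $j$. Here $\tilde\chi_j$ rises from $0$ to $1$ within distance one of the midpoint. The normal components of $T_j$ and $R_j$ are $O(\rme^{-\beta L/2})$ there. Together with \eqref{e:err} this gives
\begin{equation}\label{e:ak}
|\cL_P(Y_K\cdot\nu)|\lesssim\rme^{-\beta L/2}|K| .
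\end{equation}

No nonzero Killing field preserves both axes of $\Sigma_*$. We can therefore fix a compactly supported cutoff $\eta\ge0$ on $\Sigma_*$ such that $\int\eta\,(K\cdot\nu)^2$ is positive definite on $\fg$. We arrange that the copies of $\Sigma_*$ are unaltered on the supports of the copies $\eta_j$ of $\eta$, and set
\[
\cZ:=\Big\{\sum_j\eta_j\,K_j\cdot\nu:\ K\in\cT\Big\}.
\]

\begin{Lemma}\label{l:LP}
For large $L$ and every $f\in C^{0,\alpha}(\Sigma_P)$ there are unique $\phi\perp\cZ$ and $\lambda\in\cZ$ with $\cL_P\phi=f+\lambda$. Moreover $\|\phi\|_{C^{4,\alpha}}\lesssim\rme^{\beta L/10}\|f\|_{C^{0,\alpha}}$.
\end{Lemma}

\begin{proof}
Put $\beta_1=\beta/10$. The problem has index zero, and the area of $\Sigma_P$ is $O(L)$. By Schauder estimates it suffices to rule out a sequence $L\to\infty$ of solutions with $\|\phi\|_{H^4}=1$ and $\|f\|_{L^2}\le\rme^{-\beta_1L}$. Pairing the equation with $Y_K\cdot\nu$ and using \eqref{e:ak}, we find $\|\lambda\|_{L^2}\lesssim\rme^{-\beta_1L}$.

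Let $\cK$ be the kernel of $\cL_*$ in $\rme^{\beta_1|t|}H^4(\Sigma_*)$, with the weight extended smoothly over the compact part. By (F1) it has finite dimension, and
\begin{equation}\label{e:fred}
\inf_{k\in\cK}\|\rme^{-\beta_1|t|}(v-k)\|_{H^4}\le C\|\rme^{-\beta_1|t|}\cL_*v\|_{L^2}.
\end{equation}
By (F3), each $k\in\cK$ equals $q_\pm(t)\cdot(\cos\theta,\sin\theta)+O(\rme^{-\beta t/2})$ on the ends. Here $q_\pm$ are $\R^2$-valued polynomials of degree at most three in the distance $t$ from the vertex. Define
\[
[k]^2:=\sum_\pm\big(|q_\pm''|^2+|q_\pm'''|^2\big)(0),\qquad B(k,\tilde k):=\sum_\pm\big(q_\pm''\cdot\tilde q_\pm'-q_\pm'''\cdot\tilde q_\pm\big)(0).
\]
By Theorem \ref{t:bud}(iii), $[\,\cdot\,]$ is a norm on $\cK$ modulo Killing fields. The skew part of $B$ is the boundary form of $\partial_t^4$, which does not depend on $t$ and vanishes by Green's formula for $\cL_*$. So $B$ is symmetric. It vanishes when its first argument comes from a Killing field, and hence
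\begin{equation}\label{e:B}
|B(k,k)|\le C[k]^2 .
\end{equation}

Apply \eqref{e:fred} at vertex $j$ to $\phi$, cut off at $t=0.9L$. The coefficients of $\cL_P-\cL_*$ are $O(\rme^{-\beta(L-t)})$, so the right-hand side is $\lesssim\rme^{-0.9\beta_1L}$. We obtain bounded $k_j\in\cK$ such that $\phi-k_j$ is negligible in $H^4$ on the region $t\le0.7L$ about vertex $j$. These regions cover $\Sigma_P$ and overlap around the midpoints. The polynomials that $k_j$ and $k_{j+1}$ assign to edge $j$ therefore agree up to negligible terms. Call either one $q_j$. Integrating by parts on each edge gives
\[
\sum_j\int_0^{L_j}|q_j''|^2\,\rmd t=-\sum_jB(k_j,k_j)+\text{negligible}.
\]
Since $q_j''$ is affine, the left-hand side is at least $C^{-1}L\sum[k_j]^2$, up to negligible terms. By \eqref{e:B}, every $[k_j]$ is negligible.

Thus, up to negligible terms, $k_j=K_j\cdot\nu$ for some $K_j\in\fg$, and the matching on the edges says that $(K_j)$ satisfies \eqref{e:tan}. Because $P$ is regular, a negligible correction puts $(K_j)$ in $\cT$. Then $\phi\perp\cZ$ shows that the $K_j$ are negligible. So is $\|\phi\|_{H^4}$, which is a contradiction.
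\end{proof}

\begin{Proposition}\label{p:red}
For large $L$ there is a normal graph $\tilde\Sigma_P$ over $\Sigma_P$, of size at most $\rme^{-3\beta L/4}$ in $C^{4,\alpha}$ and depending continuously on $P$, with $\cE(\tilde\Sigma_P)\in\cZ$. The linear form
\[
\Theta_P(K):=\int_{\tilde\Sigma_P}\cE\,Y_K\cdot\nu\,\rmd A,\qquad K\in\cT,
\]
vanishes on rigid motions and satisfies
\begin{equation}\label{e:Theta}
\Big|\Theta_P(K)-\sum_jh(L_j)\dot L_j\Big|\lesssim\rme^{-5\beta L/4}|K| .
\end{equation}
If $\Theta_P=0$, then $\tilde\Sigma_P$ solves the shape equation.
\end{Proposition}

\begin{proof}
For the graph of $\phi$ we have $\cE=\cE(\Sigma_P)+\cL_P\phi+Q_P(\phi)$. The remainder $Q_P$ is smooth from $C^{4,\alpha}$ to $C^{0,\alpha}$ and vanishes to second order, uniformly in $L$. By \eqref{e:err} and Lemma \ref{l:LP}, the condition $\cE\in\cZ$ is a fixed point problem for a contraction on
\[
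\{\phi\perp\cZ:\ \|\phi\|_{C^{4,\alpha}}\le\rme^{-3\beta L/4}\}.
\]
For fixed $L$ the surfaces $\Sigma_P$ form a smooth family, so the fixed point is continuous in $P$.

The number $\Theta_P(K)$ is the first variation of $\cF$ under $Y_K$. This field is Killing outside the bands around the midpoints, so
\[
\Theta_P(K)=\sum_j\big(\dot L_j\Fl(T_j)+\dot\psi_j\Fl(R_j)\big),
\]
with the fluxes taken on edge $j$. By Theorem \ref{t:bud}(ii), Lemma \ref{l:flux} applies on each band with $l=L_j$. This gives \eqref{e:Theta}.

Finally, write $\cE=\sum\eta_jK_j\cdot\nu$ with $K\in\cT$. Since $\phi$ is small, $\Theta_P(K)\ge C^{-1}|K|^2$ for this $K$. So $\Theta_P=0$ implies $\cE=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It remains to find $P$ with $\Theta_P=0$. Let $\ell_j^0$ be the edge lengths of $P^0$. In the coordinates of Proposition \ref{p:poly}(ii), the components of $L^{-1}\Theta_P$ are
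\begin{equation}\label{e:comp}
h(L\ell_j)+h(L\ell_0)\frac{\partial\Lambda}{\partial\ell_j}\quad(j\ne0),\qquad\qquad\pm2h(L\ell_0)\,y_i,
\end{equation}
up to errors $\lesssim\rme^{-5\beta L/4}$.

Since $U\ne0$, we have $h(l)=h_0\rme^{-\beta l}\sin(\omega l+\omega_0)$ with $h_0>0$. Its zeros are spaced by $\pi/\omega$. For $j\ne0$ choose $\ell_j^*=\ell_j^0+O(L^{-1})$ with $h(L\ell_j^*)=0$. For the index $j$ of Proposition \ref{p:poly}(iii), moving $L\ell^*_j$ to the next zero changes $\omega L\Lambda(\ell^*)$ by $\pi\,\partial\Lambda/\partial\ell_j+O(L^{-1})$. This number stays away from $\pi\Z$. So for at least one of the two choices, $|\sin(\omega L\Lambda(\ell^*)+\omega_0)|$ is bounded below independently of $L$.

Make that choice, and consider the box
\[
|\ell_j-\ell_j^*|\le L^{-2}\quad(j\ne0),\qquad|y_i|\le L^{-1}.
\]
On this box $L\ell_0=L\Lambda(\ell^*)+O(L^{-1})$. Hence $h(L\ell_0)$ has constant sign, and its size is comparable to $\rme^{-\beta L\ell_0^0}$.

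On the two faces $\ell_j=\ell_j^*\pm L^{-2}$, the term $h(L\ell_j)$ has opposite signs and size comparable to $L^{-1}\rme^{-\beta L\ell_j^0}$. It dominates the rest of the $j$th component in \eqref{e:comp}, because $\ell_j^0<\ell_0^0<5/4$. On the two faces $y_i=\pm L^{-1}$, the term $\pm2h(L\ell_0)y_i$ has opposite signs and size comparable to $L^{-1}\rme^{-\beta L\ell_0^0}$. It dominates the error for the same reason. By the Poincar\'e--Miranda theorem, $\Theta_P=0$ at some point of the box.

By Proposition \ref{p:red} the surface $\tilde\Sigma_P$ solves the shape equation, and it is smooth by elliptic regularity. As a small normal graph over $\Sigma_P$, it is an embedded torus that bounds a solid torus of the prescribed knot type. The argument applies to all large $L$, and the area is comparable to $L$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Canham} P.~B. Canham, \emph{The minimum energy of bending as a possible explanation of the biconcave shape of the human red blood cell}, J. Theoret. Biol., 26 (1970), pp.~61--81.

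\bibitem{DJP} I.~Der\'enyi, F.~J\"ulicher, and J.~Prost, \emph{Formation and interaction of membrane tubes}, Phys. Rev. Lett., 88 (2002), 238101.

\bibitem{Devaney} R.~L. Devaney, \emph{Homoclinic orbits in Hamiltonian systems}, J. Differential Equations, 21 (1976), pp.~431--438.

\bibitem{Etnyre} J.~B. Etnyre, \emph{Legendrian and transversal knots}, in Handbook of Knot Theory, Elsevier, 2005, pp.~105--185.

\bibitem{Fourcade} B.~Fourcade, L.~Miao, M.~Rao, M.~Wortis, and R.~K.~P. Zia, \emph{Scaling analysis of narrow necks in curvature models of fluid lipid-bilayer vesicles}, Phys. Rev. E, 49 (1994), pp.~5276--5286.

\bibitem{Helfrich} W.~Helfrich, \emph{Elastic properties of lipid bilayers: theory and possible experiments}, Z. Naturforsch. C, 28 (1973), pp.~693--703.

\bibitem{Hunt} K.~H. Hunt, \emph{Kinematic Geometry of Mechanisms}, Clarendon Press, Oxford, 1978.

\bibitem{JSL} F.~J\"ulicher, U.~Seifert, and R.~Lipowsky, \emph{Phase diagrams and shape transformations of toroidal vesicles}, J. Phys. II France, 3 (1993), pp.~1681--1705.

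\bibitem{Kapouleas} N.~Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math., 131 (1990), pp.~239--330.

\bibitem{KMR} L.~G.~A. Keller, A.~Mondino, and T.~Rivi\`ere, \emph{Embedded surfaces of arbitrary genus minimizing the Willmore energy under isoperimetric constraint}, Arch. Ration. Mech. Anal., 212 (2014), pp.~645--682.

\bibitem{LS} J.~Langer and D.~A. Singer, \emph{Knotted elastic curves in $\R^3$}, J. London Math. Soc., 30 (1984), pp.~512--520.

\bibitem{LR} R.~Langevin and H.~Rosenberg, \emph{On curvature integrals and knots}, Topology, 15 (1976), pp.~405--416.

\bibitem{Lawson} H.~B. Lawson, \emph{The unknottedness of minimal embeddings}, Invent. Math., 11 (1970), pp.~183--187.

\bibitem{Lin} X.-B. Lin, \emph{Using Melnikov's method to solve Silnikov's problems}, Proc. Roy. Soc. Edinburgh Sect. A, 116 (1990), pp.~295--325.

\bibitem{LM} R.~B. Lockhart and R.~C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci., 12 (1985), pp.~409--447.

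\bibitem{MaP} V.~G. Maz'ya and B.~A. Plamenevskii, \emph{Estimates in $L_p$ and in H\"older classes and the Miranda--Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary}, Math. Nachr., 81 (1978), pp.~25--82.

\bibitem{MP} R.~Mazzeo and F.~Pacard, \emph{Constant mean curvature surfaces with Delaunay ends}, Comm. Anal. Geom., 9 (2001), pp.~169--237.

\bibitem{MPP} R.~Mazzeo, F.~Pacard, and D.~Pollack, \emph{Connected sums of constant mean curvature surfaces in Euclidean 3 space}, J. Reine Angew. Math., 536 (2001), pp.~115--165.

\bibitem{Melrose} R.~B. Melrose, \emph{The Atiyah--Patodi--Singer Index Theorem}, A K Peters, 1993.

\bibitem{MB} M.~Mutz and D.~Bensimon, \emph{Observation of toroidal vesicles}, Phys. Rev. A, 43 (1991), pp.~4525--4527.

\bibitem{NSI} H.~Noguchi, A.~Sakashita, and M.~Imai, \emph{Shape transformations of toroidal vesicles}, Soft Matter, 11 (2015), pp.~193--201.

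\bibitem{OY} Z.-C. Ou-Yang, \emph{Anchor ring-vesicle membranes}, Phys. Rev. A, 41 (1990), pp.~4517--4520.

\bibitem{OYH} Z.-C. Ou-Yang and W.~Helfrich, \emph{Bending energy of vesicle membranes: general expressions for the first, second, and third variation of the shape energy and applications to spheres and cylinders}, Phys. Rev. A, 39 (1989), pp.~5280--5288.

\bibitem{Pinkall} U.~Pinkall, \emph{Hopf tori in $S^3$}, Invent. Math., 81 (1985), pp.~379--386.

\bibitem{PW} K.~Promislow and Q.~Wu, \emph{Undulated bilayer interfaces in the planar functionalized Cahn--Hilliard equation}, arXiv:2104.06386 (2021).

\bibitem{Scharrer} C.~Scharrer, \emph{Embedded Delaunay tori and their Willmore energy}, arXiv:2102.04947 (2021).

\bibitem{Sontag} E.~D. Sontag, \emph{Mathematical Control Theory}, 2nd ed., Springer, 1998.

\bibitem{YDT} P.~Yang, Q.~Du, and Z.~C. Tu, \emph{General neck condition for the limit shape of budding vesicles}, arXiv:1508.02151 (2015).

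\end{thebibliography}

\end{document}
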